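\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}

\theoremstyle{plain}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{CorollaryB}{Corollary B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{TheoremD}{Theorem D}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title[Abstract homomorphisms to arbitrary graph products]{Abstract homomorphisms from \v Cech-complete groups to arbitrary graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

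\begin{document}

\begin{abstract}
We prove that an abstract homomorphism from a \v Cech-complete group to a graph product is always the commuting product of a continuous homomorphism and a homomorphism into a direct sum of conjugates of vertex groups. The graph and the vertex groups are arbitrary. This sharpens a theorem of Kramer--Varghese, removes its hypothesis of finite dimension, and extends it from locally compact groups to a class which also contains all completely metrizable groups.

We also determine which sets of vertices can carry the discontinuity of a homomorphism from a locally compact group. In infinite dimension the image of a compact group need not lie in a complete parabolic subgroup, and we characterize the graph products in which it always does.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the following problem.
\begin{quote}
{\em Describe the abstract homomorphisms from a locally compact or completely metrizable group to a discrete graph product. In which ways can they fail to be continuous?}
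\end{quote}
For free groups there is no failure at all, by Dudley's theorem \cite{Dudley}. A discontinuous homomorphism to a free product takes its values in a conjugate of a factor. This is due to Morris and Nickolas \cite{MN} for locally compact domains and to Slutsky \cite{Slutsky} for completely metrizable ones. Related results can be found in \cite{BC}, \cite{CC}, \cite{KMV} and \cite{PS}.

Let $G_\Gamma$ be the graph product of groups $G_v\neq1$ over a simplicial graph $\Gamma=(V,E)$. For $S\subseteq V$ we have the subgroup $G_S=\langle G_v\mid v\in S\rangle$ and the retraction $r_S:G_\Gamma\to G_S$. If $S$ is a clique, then the conjugates of $G_S$ are called \emph{complete parabolic subgroups}, and we put $\st(S)=S\cup\lk(S)$, where $\lk(S)$ consists of the vertices adjacent to all vertices of $S$.

Kramer and Varghese \cite[Proposition A and Theorem B]{KV} treat homomorphisms $\varphi:L\to G_\Gamma$ where $L$ is locally compact and $\Gamma$ is \emph{finite dimensional}, meaning that its cliques have bounded size. They show that $\varphi$ is continuous unless $\varphi(L)$ is conjugate into $G_{\st(S)}$ for a nonempty clique $S$, and that $\varphi(L)$ lies in a complete parabolic subgroup if $L$ is almost connected. They also show that $\varphi$ is continuous if all the $r_v\circ\varphi$ are, and note that for this last point finite dimension can be avoided by an argument of Conner and Corson \cite{CC}. Their method depends on the structure theory of locally compact groups and on finite dimensional cube complexes. M\"oller and Varghese \cite{MV} extended it to actions on CAT$(0)$ spaces of finite flat rank, and conjectured that results of this kind persist for \v Cech-complete groups.

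In what follows, $L$ is a \v Cech-complete Hausdorff group, for example a locally compact or a completely metrizable one. It is \emph{almost connected} if its quotient by the identity component is compact. The group $G_\Gamma$ carries the discrete topology, and nothing is assumed about $\Gamma$ or the $G_v$. For an abstract homomorphism $\varphi:L\to G_\Gamma$ we put $\varphi_v=r_v\circ\varphi$ and
\[
S(\varphi)=\{v\in V\mid \varphi_v\text{ is not continuous}\}.
\]

\begin{TheoremA}
Let $\varphi:L\to G_\Gamma$ be an abstract homomorphism from a \v Cech-complete group to an arbitrary graph product. Then $S=S(\varphi)$ is a clique, and there are pairwise commuting conjugates $P_v$ of the groups $G_v$, for $v\in S$, such that the following hold.
\begin{enumerate}
\item We have $\varphi(x)=\pi(x)\psi(x)$ for all $x\in L$, where $\pi$ is a homomorphism to $P=\bigoplus_{v\in S}P_v$ and $\psi$ is a continuous homomorphism to the centralizer of $P$.
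\item For every finite set $F\subseteq S$ there is $g\in G_\Gamma$ with $\varphi(L)\subseteq gG_{\st(F)}g^{-1}$ and $P_v=gG_vg^{-1}$ for all $v\in F$.
\end{enumerate}
\end{TheoremA}

In particular, $\varphi$ maps the open normal subgroup $\ker\psi$ into $P$. Conversely, any such pair $\pi,\psi$ defines a homomorphism. So Theorem A reduces our problem completely to direct sums of vertex groups. It contains \cite[Theorem B]{KV}, now without any restriction on the graph.

\begin{CorollaryB}
An abstract homomorphism $\varphi:L\to G_\Gamma$ is continuous if and only if all $\varphi_v$ are. If it is not continuous, then $\varphi(L)$ is conjugate into $G_{\st(F)}$ for a nonempty clique $F$. If $L$ is almost connected, then every finitely generated subgroup of $\varphi(L)$ lies in a complete parabolic subgroup.
\end{CorollaryB}

The clique $S(\varphi)$ can be infinite. We do not classify the homomorphisms into an infinite direct sum, but we can say which cliques occur. We call a clique \emph{homogeneous} if all of its vertex groups contain an element of one and the same prime order, or if all of them contain a nontrivial divisible abelian subgroup.

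\begin{TheoremC}
For every abstract homomorphism $\varphi:L\to G_\Gamma$, the clique $S(\varphi)$ is the union of a finite set and finitely many homogeneous cliques. A clique $S$ of this form equals $S(\varphi)$ for some $\varphi$ with locally compact domain if and only if every $G_v$, for $v\in S$, contains $\QQ$, $\ZZ/p$ or the $p$-adic integers $\ZZ_p$, for some prime $p$.
\end{TheoremC}

It remains to decide whether one element $g$ can serve for all of $S$ in Theorem A, and whether the words `finitely generated' can be dropped in Corollary B. In general the answer is no, and there is exactly one obstruction. A \emph{ladder} in $\Gamma$ consists of vertices $s_1,s_2,\ldots$ forming a clique and vertices $t_1,t_2,\ldots$ such that
\[
t_n\in\lk(\{s_1,\ldots,s_n\})\quad\text{and}\quad t_n\notin\st(s_{n+1})\qquad\text{for all }n\geq1.
\]
The ladder is \emph{homogeneous} if the clique $\{s_1,s_2,\ldots\}$ is.

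\begin{TheoremD}
For a graph product $G_\Gamma$ the following are equivalent.
\begin{enumerate}
\item There is no homogeneous ladder in $\Gamma$.
\item The image of every abstract homomorphism $\varphi$ from a \v Cech-complete group to $G_\Gamma$ is conjugate into $G_{\st(S(\varphi))}$.
\item Every homomorphic image in $G_\Gamma$ of an almost connected \v Cech-complete group lies in a complete parabolic subgroup.
\item Every homomorphic image in $G_\Gamma$ of a compact abelian group lies in a complete parabolic subgroup.
\end{enumerate}
\end{TheoremD}

This gives the exact range of validity of \cite[Proposition A]{KV}. In Section 7 we give examples, and we show that the dichotomy in \cite[Theorem D]{KV} passes to arbitrary graph products.

In place of structure theory we solve infinite systems of equations in $L$, a method which goes back to Higman \cite{Higman} and Dudley \cite{Dudley}. Bogopolski and Corson \cite{BC} applied it to acylindrical actions. We apply it to the Bass--Serre trees of $G_\Gamma$. These actions need not be acylindrical, but distinct translates of an axis have bounded overlap, and this turns out to be enough.

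\section{Graph products}
We collect the algebraic facts that we need, and we abbreviate $G=G_\Gamma$. This is the free product of the $G_v$ modulo the relations $[G_v,G_w]=1$ for $\{v,w\}\in E$. The subgroup $G_S$ is the graph product over the subgraph spanned by $S$, and $r_S$ kills the $G_v$ with $v\notin S$. We write $v$ for $\{v\}$, and the empty set counts as a clique. For a clique $S$ we have
\[
\st(S)=\bigcap_{v\in S}\st(v),\qquad G_S=\bigoplus_{v\in S}G_v,\qquad G_{\st(S)}=G_S\times G_{\lk(S)}.
\]
Every $x\in G$ lies in $G_F$ for a finite set $F$. In particular $r_v(x)=1$ for all but finitely many $v$.

\subsection*{Parabolic subgroups}
A subgroup $Q=gG_Sg^{-1}$ is called \emph{parabolic} of \emph{type} $S$. The type is determined by $Q$ and respects inclusions, since $S=\{v\mid r_v(Q)\neq1\}$.

\begin{lemma}[{\cite[Corollary 3.6 and Lemma 3.9]{AM}}]\label{parabolic}
The intersection of two parabolic subgroups is parabolic. If $gG_Sg^{-1}\subseteq G_S$, then equality holds. Hence parabolic subgroups $Q\subseteq Q'$ of the same type are equal.
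\end{lemma}

\begin{lemma}\label{finite}
Let $S$ be a clique. If a subgroup $H\subseteq G_S\times G_{\lk(S)}$ has finite projection to the second factor, then $H$ lies in a complete parabolic subgroup.
\end{lemma}
\begin{proof}
The projection lies in $G_F$ for a finite set $F\subseteq\lk(S)$. A finite subgroup of a graph product over a finite graph lies in a complete parabolic subgroup, for instance by \cite[Proposition A]{KV}. So the projection lies in $hG_Rh^{-1}$, with $h\in G_F$ and a clique $R\subseteq F$. Then $H\subseteq hG_{S\cup R}h^{-1}$.
\end{proof}

\subsection*{The trees $T_v$}
For every vertex $v$, the presentation of $G$ shows that
\[
G=G_{\st(v)}*_{G_{\lk(v)}}G_{V-v}.
\]
Let $T_v$ be the Bass--Serre tree of this amalgam \cite{Serre}. Its vertices are the cosets of $G_{\st(v)}$ and of $G_{V-v}$, and its edges are the cosets of $G_{\lk(v)}$. An element $x\in G$ is either \emph{elliptic}, i.e.\ it fixes a vertex, or \emph{hyperbolic}. In the second case $x$ preserves a unique line, its \emph{axis}, and translates it by an integer $\tau(x)\geq1$.

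\begin{lemma}\label{elliptic}
Let $x\in G$.
\begin{enumerate}
\item If $x$ is elliptic on $T_v$ and $r_v(x)\neq1$, then $x$ fixes exactly one vertex of $T_v$, and this vertex is a coset of $G_{\st(v)}$.
\item If $x$ is elliptic on $T_v$ and $r_v(x)=1$ for every $v\in V$, then $x=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (i) holds because $r_v$ kills all conjugates of $G_{V-v}$, and hence all edge stabilizers. In (ii), the element $x$ lies for every $v$ in a conjugate of $G_{V-v}$, since $G_{\st(v)}\cap\ker r_v=G_{\lk(v)}$. Choose a parabolic subgroup of minimal finite type containing $x$. If its type contained a vertex $v$, then its intersection with this conjugate of $G_{V-v}$ would have smaller type. So the type is empty and $x=1$.
\end{proof}

The next lemma is a form of the WWPD condition of Bestvina, Bromberg and Fujiwara \cite{BBF}. For finite graphs, chains of parabolic subgroups were used in a similar way by Minasyan and Osin \cite{MO}. For infinite graphs such chains need not terminate, and we get around this by means of the retractions.

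\begin{lemma}\label{overlap}
Let $g\in G$ be hyperbolic on $T_v$, with axis $A$. There is a constant $c$ such that for every $x\in G$ either $xA=A$, or $xA\cap A$ contains at most $c$ edges.
\end{lemma}
\begin{proof}
After conjugating $g$ we may assume that $A$ contains the edge $e=G_{\lk(v)}$. Choose a finite set $F$ with $g\in G_F$ and put $n=|F|+1$. The groups
\[
H_j=\bigcap_{i=0}^jg^iG_{\lk(v)}g^{-i}
\]
are parabolic, and $H_{j+1}=H_j\cap gH_jg^{-1}$. We claim that $H_n=H_{n+1}$.

Let $w\in V$ and put $Q_j=H_j\cap G_{F\cup\{w\}}$. This is a descending chain of parabolic subgroups whose types have at most $n$ elements. By Lemma~\ref{parabolic} we have $Q_j=Q_{j+1}$ for some $j\leq n$. Since $Q_{i+1}=Q_i\cap gQ_ig^{-1}$ for all $i$, the chain is constant from there on, and so $Q_n=Q_{n+1}$. The retraction $r_{F\cup\{w\}}$ fixes $g$ and maps $G_{\lk(v)}$ into itself. Hence it maps $H_i$ onto $Q_i$, and $r_w(H_i)=r_w(Q_i)$. As $w$ was arbitrary, $H_n$ and $H_{n+1}$ have the same type, and the claim follows.

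Thus $H_n\subseteq gH_ng^{-1}$, and $g$ normalizes $H_n$ by Lemma~\ref{parabolic}. Therefore $H_n$ fixes all edges $g^ie$, and hence fixes $A$ pointwise. Every segment of $A$ of length $m=(n+2)\tau(g)$ contains $g^ie,\ldots,g^{i+n}e$ for some $i\in\ZZ$. An element which fixes such a segment pointwise lies in $g^iH_ng^{-i}=H_n$, and so it fixes $A$ pointwise.

Put $c=m+\tau(g)$ and suppose that $xA\cap A$ contains more than $c$ edges. The element $f=xgx^{-1}$ translates $xA$ by $\tau(g)$, so it agrees with $g$ or with $g^{-1}$ on a segment of $A$ of length $m$. By the previous paragraph it does so on all of $A$. Hence the axis $xA$ of $f$ is equal to $A$.
\end{proof}

\section{Actions on trees}
A space is \emph{\v Cech-complete} if it is a $G_\delta$-subset of a compact Hausdorff space. Such spaces are Baire spaces, and their open subsets are again \v Cech-complete \cite[Section 3.9]{Engelking}. We begin with a version of the Higman--Dudley argument, in which continuous maps $w_0,w_1,\ldots:L\to L$ are chosen one after the other.

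\begin{lemma}\label{equations}
There is a rule for choosing symmetric open identity neighborhoods $L=U_0\supseteq U_1\supseteq\cdots$, where $U_n$ depends only on $w_0,\ldots,w_{n-1}$, with the following property. If $w_n(1)\in U_n$ at every step, then there are elements $x_n\in U_n$ with
\[
x_n=w_n(x_{n+1})\quad\text{for all }n\geq0.
\]
\end{lemma}
\begin{proof}
Write $L=\bigcap_nO_n$, with open sets $O_0\supseteq O_1\supseteq\cdots$ in a compact Hausdorff space $X$. For $m\leq n$ put $w_{m,n}=w_m\circ\cdots\circ w_n$. Suppose that $w_n(1)\in U_n$. By continuity and regularity we can choose $U_{n+1}\subseteq U_n$ so small that the closure of $w_n(U_{n+1})$ in $L$ lies in $U_n$, and that the closure of $w_{m,n}(U_{n+1})$ in $X$ lies in $O_n$ for all $m\leq n$.

Fix a nonprincipal ultrafilter on $\NN$, and let $x_m\in X$ be the limit of the sequence $(w_{m,j}(1))_{j\geq m}$ along it. For $j>n\geq m$ we have $w_{m,j}(1)\in w_{m,n}(U_{n+1})$. Hence $x_m\in O_n$ for all $n\geq m$, and so $x_m\in L$. The case $n=m$ now shows that $x_m\in U_m$. The equations follow from the continuity of the $w_m$.
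\end{proof}

\begin{lemma}\label{descent}
Let $\sigma:L\to\NN$ be any function. There is an identity neighborhood $U$ such that no continuous map $w:L\to L$ with $w(1)\in U$ satisfies $\sigma(w(x))>\sigma(x)$ for all $x\in L$.
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{equations} yields an infinite sequence $\sigma(x_0)>\sigma(x_1)>\cdots$ in $\NN$.
\end{proof}

\begin{lemma}\label{open}
Let $(L_i)_{i\in I}$ be a family of open subgroups of $L$. If every element of $L$ lies in all but finitely many $L_i$, then $\bigcap_iL_i$ is open.
\end{lemma}
\begin{proof}
Put $I(x)=\{i\mid x\notin L_i\}$. Since the $L_i$ are closed, so are the sets $\{x\mid |I(x)|\leq n\}$. One of them contains a nonempty open set $O$, because $L$ is a Baire space. Choose $x\in O$ with $|I(x)|$ maximal, and let $u$ be in the identity neighborhood $x^{-1}O\cap\bigcap_{i\in I(x)}L_i$. Then $I(xu)\supseteq I(x)$, and equality holds by maximality. For $i\notin I(x)$ both $x$ and $xu$ thus lie in $L_i$. Hence $u$ lies in every $L_i$.
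\end{proof}

The following proposition is the main step towards Theorem A.

\begin{proposition}\label{axis}
Let $L$ act as an abstract group on a simplicial tree, and let $g\in L$ be hyperbolic with axis $A$. Suppose that there is a constant $c$ such that for every $x\in L$ either $xA=A$, or $xA\cap A$ contains at most $c$ edges. Then the pointwise stabilizer of $A$ is open in $L$.
\end{proposition}
\begin{proof}
We proceed in two steps.

\smallskip\noindent\emph{Step 1: The setwise stabilizer $M$ of $A$ is open.}

Fix a vertex $o\in A$ and put $\sigma(x)=d(o,xA)$. Let $a\in L$ with $\sigma(a)>0$. We put $p=a^{-1}o$, choose an integer $N>c+2d(o,p)$ and define
\[
w(x)=a\,xg^Nx^{-1}g^{-N}.
\]
Then $w(1)=a$. We claim that $\sigma(w(x))>\sigma(x)$ for all $x\in L$. The element $f=xg^Nx^{-1}$ translates the line $B=xA$ by at least $N$, and
\[
\sigma(w(x))=d(p,fA).
\]
If $B=A$, then $fA=A$ and $\sigma(w(x))=\sigma(a)>0=\sigma(x)$.

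Suppose that $B\neq A$, and let $\pr$ be the nearest point projection onto $B$. The set $\pr(A)$ is either $A\cap B$ or a single vertex, so its diameter is at most $c$. It contains $\pr(o)$, and $d(\pr(o),\pr(p))\leq d(o,p)$. Therefore $\pr(fA)=f\pr(A)$ has distance at least $N-c-d(o,p)>0$ from $\pr(p)$. Every geodesic from $p$ to $fA$ thus runs first to $\pr(p)$ and then along $B$ to $\pr(fA)$. This gives
\[
d(p,fA)\geq d(p,B)+N-c-d(o,p)\geq\sigma(x)+N-c-2d(o,p)>\sigma(x),
\]
as claimed.

By Lemma~\ref{descent}, the function $\sigma$ vanishes near the identity. In other words, $o\in aA$ for all $a$ close to $1$. We apply this to two vertices of $A$ at distance greater than $c$, and conclude that $aA=A$ for all $a$ close to $1$.

\smallskip\noindent\emph{Step 2: The kernel of the action of $M$ on $A$ is open.}

The group $M$ is \v Cech-complete, contains $g$, and acts on $A$ by translations and reflections. Let $\tau:M\to\NN$ be the translation length, with $\tau(x)=0$ for reflections. Let $a\in M$ with $\tau(a)>0$, and let $k>\tau(a)+1$ be even. If $\tau(x)=0$, then $\tau(ax^k)=\tau(a)>\tau(x)$. If $\tau(x)>0$, then $\tau(ax^k)\geq k\tau(x)-\tau(a)>\tau(x)$. By Lemma~\ref{descent}, the function $\tau$ vanishes on an identity neighborhood $U\subseteq M$.

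For all $u$ close to $1$, both $u$ and $ugu^{-1}g^{-1}$ lie in $U$. Such an element $u$ is not a reflection, since the commutator would then translate $A$ by $2\tau(g)$. Hence $u$ acts trivially on $A$.
\end{proof}

\section{The proofs of Theorem A and Corollary B}
Let $\varphi:L\to G$ be an abstract homomorphism, and let $L$ act on the trees $T_v$ through $\varphi$. Lemma~\ref{overlap} and Proposition~\ref{axis} show the following.
\[
\tag{$*$}
\text{If an element of $L$ is hyperbolic on $T_v$, then an open subgroup fixes an edge of $T_v$.}
\]

\begin{lemma}\label{vertex}
If $v\in S(\varphi)$, then $L$ fixes exactly one vertex of $T_v$, and this vertex is a coset of $G_{\st(v)}$.
\end{lemma}
\begin{proof}
Since $r_v$ kills the edge stabilizers and $\ker\varphi_v$ is not open, all elements of $L$ are elliptic by $(*)$. Choose $u\in L$ with $\varphi_v(u)\neq1$. By Lemma~\ref{elliptic}(i), it fixes a unique vertex, which is a coset of $G_{\st(v)}$. For every $x\in L$ the elements $u$, $x$ and $ux$ are elliptic, so $u$ and $x$ have a common fixed vertex \cite[I.6.5]{Serre}.
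\end{proof}

\begin{lemma}\label{continuous}
If $S(\varphi)=\emptyset$, then $\varphi$ is continuous.
\end{lemma}
\begin{proof}
We define an open subgroup $L_v$ for each $v\in V$. If all elements of $L$ are elliptic on $T_v$, we put $L_v=\ker\varphi_v$. Otherwise the vertices with open stabilizer span an $L$-invariant subtree of $T_v$, which is nonempty by $(*)$. Let $o_v$ be the vertex of this subtree closest to the vertex $G_{V-v}$, and let $L_v$ be the stabilizer of $o_v$ in $\ker\varphi_v$.

In both cases $\varphi(x)\in G_{V-v}$ implies $x\in L_v$. So each $x\in L$ lies in all but finitely many $L_v$, and $\bigcap_vL_v$ is open by Lemma~\ref{open}. By Lemma~\ref{elliptic}(ii), this intersection lies in $\ker\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem A]
For $v\in S$ let $g_vG_{\st(v)}$ be the vertex provided by Lemma~\ref{vertex}, and put
\[
Z_v=g_vG_{\st(v)}g_v^{-1},\qquad P_v=g_vG_vg_v^{-1}.
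\]
These groups do not depend on the representative $g_v$. We have
\[
\tag{$**$}
\varphi(L)\subseteq Z_v=P_v\times(Z_v\cap\ker r_v).
\]
If $w\in S$, then $\varphi_w$ is nontrivial, so $w$ belongs to the type $\st(v)$ of $Z_v$. Hence $S$ is a clique.

Let $F\subseteq S$ be finite. By Lemma~\ref{parabolic}, the group $\bigcap_{v\in F}Z_v$ is parabolic, and its type is contained in $\st(F)$. Thus $\varphi(L)\subseteq gG_{\st(F)}g^{-1}$ for some $g\in G$. For $v\in F$ the group $L$ then fixes the vertex $gG_{\st(v)}$, and the uniqueness in Lemma~\ref{vertex} gives $P_v=gG_vg^{-1}$. This proves (ii). The case $F=\{v,w\}$ shows that $P_v$ and $P_w$ commute for $v\neq w$, and that $P_w\subseteq Z_v$.

The retraction $r_v$ maps $P_v$ isomorphically onto $G_v$ and kills $P_w$ for $w\neq v$. So the $P_v$ generate their direct sum $P$. For $x\in L$ only finitely many $\varphi_v(x)$ are nontrivial. Hence there is a unique homomorphism $\pi:L\to P$ with $r_v\circ\pi=\varphi_v$ for all $v\in S$. Put $\psi(x)=\pi(x)^{-1}\varphi(x)$. Then $\psi(x)\in Z_v\cap\ker r_v$ for all $v\in S$, and so $\psi(x)$ centralizes $P$ by $(**)$. It follows that
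\[
\varphi(xy)=\pi(x)\psi(x)\pi(y)\psi(y)=\pi(xy)\psi(x)\psi(y),
\]
which shows that $\psi$ is a homomorphism. The map $r_v\circ\psi$ is trivial for $v\in S$ and equal to $\varphi_v$ for $v\notin S$. Therefore $S(\psi)=\emptyset$, and $\psi$ is continuous by Lemma~\ref{continuous}.
\end{proof}

\begin{proof}[Proof of Corollary B]
The first two assertions follow from Lemmas \ref{continuous} and \ref{vertex}. Suppose that $L$ is almost connected. Then its open subgroups have finite index, so $\psi(L)$ is finite. Let $H\subseteq L$ be finitely generated. The set $F=\{v\in S(\varphi)\mid\varphi_v(H)\neq1\}$ is finite, and we choose $g$ as in Theorem A(ii). Then $\pi(H)\subseteq gG_Fg^{-1}$. The group $\psi(H)$ lies in $gG_{\st(F)}g^{-1}$ and is killed by $r_v$ for $v\in F$, so it lies in $gG_{\lk(F)}g^{-1}$. Now Lemma~\ref{finite} applies to $g^{-1}\varphi(H)g$.
\end{proof}

\section{The proof of Theorem C}
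The restriction on $S(\varphi)$ comes from a nonabelian analogue of Chase's lemma on homomorphisms from direct products to direct sums \cite{Chase}.

\begin{proposition}\label{chase}
Let $\varphi:L\to G$ be an abstract homomorphism. There are a symmetric identity neighborhood $U$, an integer $N\geq1$ and a finite set $F\subseteq V$ with the following property. For all $v\in V-F$, $a\in U$ and $k\geq1$ there is $x\in U$ with $\varphi_v(ax^k)^N=1$.
\end{proposition}
\begin{proof}
Assume the contrary. We choose vertices $v_n$ and maps $w_n(x)=a_nx^{k_n}$ inductively, with $U_n$ as in Lemma~\ref{equations}. At step $n$ let $N_n=k_0\cdots k_{n-1}$, where $N_0=1$. Let $F_n$ consist of $v_0,\ldots,v_{n-1}$ and of the finitely many $v$ with $\varphi_v(a_i)\neq1$ for some $i<n$. By our assumption there are $v_n\notin F_n$, $a_n\in U_n$ and $k_n\geq1$ such that $\varphi_{v_n}(a_nx^{k_n})^{N_n}\neq1$ for all $x\in U_n$.

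Let $(x_n)$ be the solution given by Lemma~\ref{equations}. Since $\varphi_{v_n}$ kills $a_0,\ldots,a_{n-1}$ and since $x_{n+1}\in U_n$, we obtain
\[
\varphi_{v_n}(x_0)=\varphi_{v_n}(x_n)^{N_n}=\varphi_{v_n}(a_nx_{n+1}^{k_n})^{N_n}\neq1
\]
for all $n$. This is impossible, because the $v_n$ are distinct.
\end{proof}

For the converse we use the following construction.

\begin{lemma}\label{realize}
Let $S$ be a homogeneous clique. There are nontrivial subgroups $C_v\subseteq G_v$, a compact abelian group $K$ and an epimorphism $K\to\bigoplus_{v\in S}C_v$ with dense kernel.
\end{lemma}
\begin{proof}
We choose the $C_v$ to be all cyclic of the same prime order $p$, or all divisible abelian. Let $C$ be their direct sum and let $\kappa\geq|C|$ be an infinite cardinal. In the first case let $K=(\ZZ/p)^\kappa$, and let $D$ be the subgroup of elements with finite support. In the second case let $K=(\RR/\ZZ)^\kappa$, and let $D$ be the torsion subgroup. Then $D$ is dense, and $K/D$ is a vector space of dimension at least $\kappa$ over $\ZZ/p$ or $\QQ$, respectively. Hence $K/D$ maps onto $C$.
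\end{proof}

\begin{proof}[Proof of Theorem C]
Let $U$, $N$ and $F$ be as in Proposition~\ref{chase}. Suppose that $v\in S(\varphi)-F$ and that $G_v$ has no element whose order is a prime divisor of $N$. Then every element of the symmetric set $Y=\varphi_v(U)$ has a $k$-th root in $Y$, for every $k\geq1$. Since $\varphi_v$ is not continuous, $Y$ contains an element $y_1\neq1$. Choose $y_{j+1}\in Y$ with $y_{j+1}^{j+1}=y_j$. The $y_j$ generate a nontrivial quotient of $\QQ$, which is divisible and abelian. Thus $S(\varphi)-F$ is covered by one homogeneous clique for each prime divisor of $N$, and one further homogeneous clique.

Corson and Varghese \cite[Theorem 1]{CV} proved that a discrete group receives a discontinuous homomorphism from a locally compact group only if it contains $\QQ$, $\ZZ/p$ or $\ZZ_p$ for some prime $p$. So the condition in the second assertion is necessary. Suppose that it holds. Then we can partition $S$ into finitely many sets, each of which is a homogeneous clique or a single vertex $v$ with $\ZZ_p\subseteq G_v$ for some $p$. For sets of the first kind we take the homomorphism from Lemma~\ref{realize}. All its coordinates are discontinuous, being nontrivial with dense kernel. For sets of the second kind we take the inclusion of the compact group $\ZZ_p$. The direct product of these maps is a homomorphism $\varphi$ from a compact abelian group to $G_S$ with $S(\varphi)=S$.
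\end{proof}

\section{The proof of Theorem D}
We first note two consequences of the definition of a ladder. The vertices $s_n$ are pairwise distinct, and so are the $t_n$. Moreover, every subsequence $(s_{n_j})$ is again part of a ladder, with $t_{n_{j+1}-1}$ in the role of $t_j$.

\begin{proof}[Proof of Theorem D]
\emph{{\rm(i)} implies {\rm(ii)}.}
Put $S=S(\varphi)$. By Theorem A(ii) it suffices to find a finite set $F\subseteq S$ with $\st(F)=\st(S)$. Suppose that there is none. Starting with any $s_1\in S$, we can then choose inductively $t_n\in\st(\{s_1,\ldots,s_n\})-\st(S)$ and $s_{n+1}\in S$ with $t_n\notin\st(s_{n+1})$. Since $t_n\notin S$, this is a ladder. By Theorem C, infinitely many $s_n$ lie in one homogeneous clique. Passing to this subsequence, we obtain a homogeneous ladder, contrary to (i).

\smallskip\noindent\emph{{\rm(ii)} implies {\rm(iii)}.}
Let $L$ be almost connected, let $\varphi:L\to G$ be a homomorphism and put $S=S(\varphi)$. Conjugating $\varphi$ does not change $S$, so we may assume that $\varphi(L)\subseteq G_S\times G_{\lk(S)}$. The homomorphism $r_{\lk(S)}\circ\varphi$ is continuous by Lemma~\ref{continuous}, and therefore has finite image. The claim follows from Lemma~\ref{finite}.

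\smallskip\noindent\emph{{\rm(iii)} implies {\rm(iv)}.}
Compact groups are almost connected and \v Cech-complete.

\smallskip\noindent\emph{{\rm(iv)} implies {\rm(i)}.}
Suppose that $(s_n)$, $(t_n)$ is a homogeneous ladder. Let $C_n\subseteq G_{s_n}$ be the subgroups from Lemma~\ref{realize}. Choose $1\neq b_n\in G_{t_n}$ and put $g_n=b_1\cdots b_{n-1}$. For $j\geq n$ the element $b_j$ centralizes $G_{s_n}$, whence
\[
g_mC_ng_m^{-1}=g_nC_ng_n^{-1}\quad\text{for all }m\geq n.
\]
So the groups $g_nC_ng_n^{-1}$ commute pairwise. The group $H$ which they generate is a quotient of $\bigoplus_nC_n$, and hence of a compact abelian group. By (iv) we have $H\subseteq gG_Rg^{-1}$ for a clique $R$ and some $g\in G$.

Applying $r_{s_n}$, we see that $s_n\in R$, and so $R\subseteq\st(s_n)$. The group $g_nC_ng_n^{-1}$ therefore fixes both of the vertices $gG_{\st(s_n)}$ and $g_nG_{\st(s_n)}$ of $T_{s_n}$. By Lemma~\ref{elliptic}(i) they coincide. Thus $g\in g_{n+1}G_{\st(s_{n+1})}$ for all $n$. Since $t_n\notin\st(s_{n+1})$, it follows that
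\[
r_{t_n}(g)=r_{t_n}(g_{n+1})=b_n\neq1
\]
for infinitely many distinct vertices $t_n$. No element of $G$ has this property.
\end{proof}

\section{Some remarks and examples}
We close with an application and with examples concerning the hypotheses.

\begin{proposition}\label{dichotomy}
Suppose that for every $v\in V$, the image of every discontinuous homomorphism $L\to G_v$ normalizes a finite nontrivial subgroup of $G_v$. Then the image of every discontinuous homomorphism $\varphi:L\to G_\Gamma$ normalizes a finite nontrivial subgroup of $G_\Gamma$.
\end{proposition}
\begin{proof}
By Lemma~\ref{continuous} there is a vertex $v\in S(\varphi)$. Let $D\subseteq G_v$ be a finite nontrivial subgroup normalized by $\varphi_v(L)$. By $(**)$, the preimage of $D$ under the isomorphism $r_v:P_v\to G_v$ is normalized by $\varphi(L)$.
\end{proof}

By \cite[Theorem D]{KV}, the hypothesis holds for locally compact $L$ whenever the torsion subgroups of the $G_v$ are finite and their abelian subgroups are direct sums of cyclic groups. The group $G_\Gamma$ itself may contain infinite torsion subgroups. If the $G_v$ are finite, as in a right-angled Coxeter group of any rank, then the hypothesis holds for every $L$.

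\begin{example}
By Theorem C and Lemma~\ref{realize}, the clique $S(\varphi)$ is finite for all $L$ and $\varphi$ precisely when $\Gamma$ has no infinite homogeneous clique. This holds for every graph if the vertex groups are torsion free and do not contain $\QQ$. In this situation each $\varphi$ is conjugate to a homomorphism into $G_S\times G_{\lk(S)}$, for a finite clique $S$, whose second component is continuous.
\end{example}

\begin{example}
Let $\Gamma$ have the vertices $s_n,t_n$ for $n\geq1$, with an edge between any two $s_n$ and an edge between $s_m$ and $t_n$ for $m\leq n$. If all $G_v$ have order $2$, then $G_\Gamma$ is a countable right-angled Coxeter group. By the proof of Theorem D it contains a homomorphic image of $(\ZZ/2)^\NN$ which lies in no complete parabolic subgroup. If all $G_v$ are equal to $\QQ$, then the same happens for a homomorphic image of the connected group $\RR$, since $\RR$ maps onto $\bigoplus_\NN\QQ$.
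\end{example}

\begin{example}
The completeness of $L$ cannot be weakened to the assumption that $L$ is a Baire space. The free group of rank $2^{\aleph_0}$ admits a pseudocompact Hausdorff group topology \cite{DS}, and pseudocompact groups are Baire spaces. The identity map to the discrete free group is not continuous, but its image lies in no conjugate of a vertex group.
\end{example}

\end{document}
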